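\documentclass[a4paper,11pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[english]{babel}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tub}{tub}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\id}{id}

\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\P{\mathbb{P}}
\def\O{\mathcal{O}}
\def\w{\omega}
\def\bC{\mathbf{C}}
\def\tC{\widetilde{\mathbf{C}}}
\def\fm{\mathfrak{m}}
\def\fa{\mathfrak{a}}
\def\Lg{\Lambda_{\rm gl}}
\def\Ll{\Lambda_{\rm loc}}
\def\Fo{F^{\rm out}}

\title{\bf A Global Torelli Theorem for Superisolated Surface Singularities}
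\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Hertling conjectured in 1993 that an isolated hypersurface singularity is determined, within its $\mu$-homotopy class, by its Brieskorn lattice together with the Milnor lattice and the Seifert form. We study this problem for superisolated surface singularities of multiplicity $m\geq 20$. If the tangent cone is irreducible with only nodes and cusps, we show that these data determine it up to projective equivalence. In particular, they separate every Zariski pair of such curves. If the tangent cone is nodal of genus at most $m/2$, we recover the function itself and prove the conjecture for its whole $\mu$-homotopy class. These classes have unbounded modality and contain neither semi-quasihomogeneous germs nor double points.
\end{abstract}

\section*{Introduction}

Let $f=f_m+f_{m+1}+\cdots\in\C\{x_1,x_2,x_3\}$ be a germ of multiplicity $m$, written as a sum of forms, and let $\bC=V(f_m)\subset\P^2$ be its tangent cone. Following Luengo~\cite{Lu}, $f$ is called a \emph{superisolated singularity} (SIS) when $f_{m+1}$ vanishes at no singular point of $\bC$.

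The main use of these germs is to carry phenomena of projective plane curves into local singularity theory, see the survey~\cite{Ar25}. One therefore wants to know how much of $\bC$ can be read from the Milnor fibration. The link and the characteristic polynomial only see the degrees and the local types of the curve. Artal~\cite{Ar94} found that the weight filtration also sees the Alexander polynomial, which allowed him to distinguish some Zariski pairs. The embedded $\mathbf{Q}$-resolutions of Mart\'{\i}n-Morales~\cite{MM} were built in order to continue this study of the mixed Hodge structure and its monodromy.

The strongest answer one can hope for is a Torelli theorem. The Hodge filtration is induced by the Brieskorn lattice, and Hertling~\cite{He93} conjectured the following, see also \cite[Conjecture~1.1(b)]{GH}: \emph{two germs in the same $\mu$-homotopy class are right equivalent if there is an isomorphism of their Milnor lattices respecting the Seifert forms and the Brieskorn lattices.} The infinitesimal statement holds in general~\cite{Sa,He02}. The global one has been proven for modality at most two~\cite{He93,GH} and for some semi-quasihomogeneous families, such as those with Brieskorn--Pham principal part and coprime exponents~\cite{He98}. The result of this paper is the following, cf.~Theorems~\ref{thm_cone} and~\ref{thm_function} and Proposition~\ref{prop_class}.

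\begin{theo}\label{main}
Let $m\geq 20$.
\begin{enumerate}
\item Let $f$ and $f'$ be SIS of multiplicity $m$ whose tangent cones are irreducible and have only nodes and ordinary cusps. If their Brieskorn lattices are isomorphic, then the tangent cones are projectively equivalent.
\item Consider a SIS of multiplicity $m$ whose tangent cone is an irreducible nodal curve of geometric genus at most $m/2$. Any two germs in its $\mu$-homotopy class with isomorphic Brieskorn lattices are right equivalent. That is, Hertling's conjecture holds for this class.
\end{enumerate}
\end{theo}

There is no condition on the genus or on the number of cusps in the first part. Thus Hodge theory distinguishes all Zariski pairs of this kind, whatever their Alexander polynomials or fundamental groups are. In the second part the modality is at least $\binom{m+1}{3}$, see Remark~\ref{rem_modality}. The case of rational curves is included, although no Jacobian is available there.

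The proof has three ingredients. First, every isometry of the Seifert form permutes certain local lattices attached to the points of $\Sing(\bC)$. Second, the leading terms of the periods over these lattices are the values of polynomials at those points, so that the position of $\Sing(\bC)$ in the plane is recovered. A curve with many singular points is determined by them, and a curve with few of them is determined by the classical Torelli theorem. Third, the terms $f_{m+1},f_{m+2},\ldots$ are recovered by induction, pairing one Brieskorn lattice against the other.

Several earlier ideas are used. The splitting of the Milnor fiber into a global part and local parts is the one in~\cite{Si,Ar94}. The lattice argument is akin to Kitaoka's results on scalar extension of definite lattices~\cite{Ki} and to the rigidity of Orlik blocks in~\cite{He98,GH}. The recovery of nodes from an extension class goes back to Carlson~\cite{Ca}. The conjecture is not settled here for arbitrary SIS; the remaining difficulty for nodal curves of higher genus is described in Remark~\ref{rem_limit}.

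In \S\ref{sec_prelim} we collect what is needed about Brieskorn lattices and the resolution of a SIS. The local lattices and the invariant cycles are described in \S\ref{sec_prep}, and the tangent cone is reconstructed in \S\ref{sec_cone}. The second part of the theorem occupies the rest: the isomorphism is normalized in \S\ref{sec_norm}, the induction is carried out in \S\ref{sec_higher}, and the $\mu$-homotopy class is identified in \S\ref{sec_class}.

\section{Preliminaries}\label{sec_prelim}

Write $\O=\C\{x_1,x_2,x_3\}$, $\fm$ for its maximal ideal, $S=\bigoplus S_a$ for the polynomial ring, and $\w=dx_1\wedge dx_2\wedge dx_3$. The part of degree $a$ of $A\in\O$ is $A_a$, and $J(f)$ is the Jacobian ideal.

\subsection{Brieskorn lattices}

General references are \cite[Part III]{AGV} and \cite[Chapters 7 and 10]{He02}. Let $f\in\O$ have an isolated critical point, with Milnor fiber $F$. The lattice $\Lambda=H_2(F,\Z)$ carries the unimodular Seifert form $L$, which determines the intersection form and the monodromy $T$. Put $\Lambda^T=\ker(T-1)$, and let $\Lambda_1\subset\Lambda_\Q$ be the generalized eigenspace for the eigenvalue $1$. For $A\in\O$ and $\gamma\in\Lambda$ there is an expansion
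$$
s_f(A)(\gamma):=t\int_{\gamma(t)}\frac{A\,\w}{df}=\sum_{\alpha>0}\ \sum_{q=0}^{2} c_{\alpha,q}(\gamma)\,t^{\alpha}(\log t)^q .
$$
On the generalized $\lambda$-eigenspace only exponents with $e^{2\pi i\alpha}=\lambda$ occur. The \emph{order} of an expansion is its least exponent. The Brieskorn lattice is $H''(f)=\{s_f(A)\mid A\in\O\}$.

\begin{defi}
An \emph{isomorphism of Brieskorn lattices} is an isometry $\Phi:(\Lambda,L)\to(\Lambda',L')$ such that $H''(f')\circ\Phi=H''(f)$. We say that $A$ and $A'$ \emph{correspond} if $s_{f'}(A')\circ\Phi=s_f(A)$.
\end{defi}

The following known facts will be used.

\begin{enumerate}
\item[(B1)] Let $w(A)$ be the minimum of $(1+\ord_E A\w)/\ord_E f$ over the exceptional divisors $E$ of an embedded resolution. Then $\ord s_f(A)\geq w(A)$, with equality if $w(A)\leq 1$. The number of spectral numbers in $(0,1)$ is the codimension of $\{A\mid \ord s_f(A)\geq 1\}$. See \cite{Va81} and \cite[\S 13]{AGV}.

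\item[(B2)] The mixed Hodge structure is polarized. In particular, $(T-1)^2=0$ on $\Lambda_1$, and the form $((T-1)\gamma,\tau)\mapsto L(\gamma,\tau)$ on $W:=(T-1)\Lambda_1$ is symmetric and definite. A rational sum of eigenspaces for eigenvalues different from $1$, without Jordan blocks, is dual to a pure Hodge structure of weight two. The intersection form is positive on $H^{2,0}\oplus H^{0,2}$ and negative on $H^{1,1}$, and $H^{2,0}$ is spanned by the leading coefficients of the $s_f(A)$ of order less than $1$.

\item[(B3)] Let $u$ be the operator $s\mapsto t\int_0^t s\,dt/t$, which raises orders by one. K.~Saito's higher residue pairing $K$ is a pairing of expansions with values in $\C[[u]]$, linear over $u$ up to sign, which is defined in terms of $L$ alone. It pairs only conjugate eigenvalues, and $K(s,s')\in u^{\lceil \ord s+\ord s'\rceil}\C[[u]]$. Moreover,
$$
K\big(s_f(A),s_f(B)\big)\equiv u^3\Res_f(AB)\pmod{u^4},
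$$
where $\Res_f$ is the Grothendieck residue, which gives a perfect pairing on $\O/J(f)$.

\item[(B4)] In a $\mu$-constant family $f+rG$ the Milnor lattices are identified by parallel transport, and $\partial_r\, s_{f+rG}(A)=-u^{-1}s_{f+rG}(GA)$.
\end{enumerate}

\subsection{The embedded Q-resolution and the order of a form}

From now until \S\ref{sec_class}, $f$ is a SIS of multiplicity $m\geq 20$, and $\bC$ is irreducible with $\delta$ singular points, all of them nodes or ordinary cusps. Its normalization $\tC$ has genus $g=\binom{m-1}{2}-\delta$. Put $N=m+1$. To $P\in\Sing(\bC)$ we attach the following data.
$$
\begin{array}{|c|c|c|c|c|}
\hline
P & h(x,y) & (w_x,w_y) & \alpha_P=w_x+w_y & \Delta_P(t)\\
\hline
\text{node} & xy & (1/2,\,1/2) & 1 & t-1\\
\text{cusp} & x^3+y^2 & (1/3,\,1/2) & 5/6 & t^2-t+1\\
\hline
\end{array}
$$

Let $\pi$ be the blow-up of the origin and $E_0=\P^2$ its exceptional divisor. Near $P$ one has $f\circ\pi=z^m(h(x,y)+z)$ in suitable coordinates, see Lemma~\ref{step0}. By~\cite{MM}, one more blow-up at each $P$, with weights $(1,1,2)$ for a node and $(2,3,6)$ for a cusp, gives an embedded $\mathbf{Q}$-resolution. The characteristic polynomial of $T$ is
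\begin{equation}\label{charpoly}
\frac{(t^m-1)^{\chi}}{t-1}\prod_{P}\Delta_P(t^N),\qquad \chi=\chi(\P^2\setminus\bC).
\end{equation}
Accordingly $\Lambda_\Q=\Lambda_1\oplus\Lg\oplus\Ll$, where $\Lg$ collects the eigenvalues with $\lambda^m=1\neq\lambda$ and $\Ll$ those with $\lambda^m\neq1$.

Let $v_P$ be the monomial valuation with values $w_x,w_y,1$ on $x,y,z$. The quotients in (B1) for the divisors of this resolution are
$$
w_0(A)=\frac{\ord A+3}{m},\qquad w_P(A)=\frac{v_P(A)+3+\alpha_P}{N}.
$$
Here $v_P(A)=\ord A$ if the leading form of $A$ does not vanish at $P$, and $v_P(A)\geq\ord A+w_x$ if it does. A reduced $\mathbb{Q}$-normal crossing divisor is log canonical, so (B1) gives
\begin{equation}\label{order}
\min\{\ord s_f(A),1\}=\min_P\{w_0(A),w_P(A),1\}.
\end{equation}
If $\bC$ is nodal, the ambient space has a single singular point over each $P$, of type $\frac12(1,1,1)$ and away from the strict transform. Its blow-up has quotient at least $w_P(A)$. Hence
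\begin{equation}\label{order_nodal}
\ord s_f(A)\geq\min_P\{w_0(A),w_P(A)\}\qquad\text{if $\bC$ is nodal.}
\end{equation}

\section{Preparations: Local Cycles and Invariant Cycles}\label{sec_prep}

Coordinates $(x,y,z)$ at $P$ are called \emph{adapted} if $f\circ\pi=z^m(h+z)$. They define a vector $p\in\C^3$ on the line $P$ and a number $\kappa\neq0$ by
$$
\pi=z\cdot(p+\cdots),\qquad \pi^*\w=z^2(\kappa+\cdots)\,dx\,dy\,dz .
$$

\begin{lemma}[Step 0]\label{step0}
Adapted coordinates with vector $p$ exist if and only if $f_{m+1}(p)=1$. In such coordinates, for $A\in\fm^a$,
\begin{equation}\label{pullback}
\pi^*(A\w)=z^{a+2}\,b(x,y,z)\,dx\,dy\,dz,\qquad b(0)=\kappa A_a(p),
\end{equation}
and $b(x,y,0)$ is a local equation of $V(A_a)$. At a node, $\kappa^2$ only depends on $f_m$ and $p$, and it is homogeneous of degree $2(3-m)$ in $p$.
\end{lemma}

\begin{proof}
The condition is necessary, by restriction to the $z$-axis. Conversely, assume $p=(0,0,1)$. In the usual chart $f\circ\pi=z_0^m\,h(x_0,y_0)+z_0^N\varepsilon$, where $(x_0,y_0)$ are coordinates on $E_0$ and $\varepsilon(P)=1$. It is enough to set
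$$
z=z_0\,\varepsilon^{1/N},\qquad x=x_0\,\varepsilon^{-mw_x/N},\qquad y=y_0\,\varepsilon^{-mw_y/N}.
$$
Formula~\eqref{pullback} is immediate. At a node, $-\kappa^{-2}$ is the determinant of the Hessian of $f_m$ at $p$, as a form on $\C^3/\C p$ with the volume $i_p\w$. This has degree $2(m-2)-2$ in $p$.
\end{proof}

Let $F_P\subset F$ be the Milnor fiber of the germ $f\circ\pi$ at $P$. Adapted coordinates identify it with $\{z^mh+z^N=1\}$, and its monodromy with
\begin{equation}\label{localT}
(x,y,z)\longmapsto\big(e^{2\pi iw_x/N}x,\ e^{2\pi iw_y/N}y,\ e^{2\pi i/N}z\big).
\end{equation}
The closure $\Fo$ of $F\setminus\bigcup F_P$ is the $m$-fold cyclic cover of the complement of a regular neighborhood of $\bC$, where the monodromy is a deck transformation~\cite{Si,Ar94}. It only depends on $f_m$. The piece $F_P^\circ=F_P\cap\Fo$ is the $m$-fold cyclic cover of the complement of the link of $h$. Up to homotopy, it is the part of $F_P$ where $|z|$ is small.

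The map $z:F_P\to\C^*$ has fibers $\{h=z^{-m}-z\}$. It is locally trivial except over the $N$-th roots of unity, where the fiber is contractible. Moving a cycle of the fiber along the arc from $1$ to $e^{2\pi i/N}$ produces a class in $H_2(F_P)$. For a node this is a sphere $\sigma_P$, and $T^N\sigma_P=\sigma_P$.

\begin{lemma}\label{periods}
Put $\alpha=(i+1)w_x+(j+1)w_y$. The expansion of the form $x^iy^jz^{e-1}dx\,dy\,dz$ on $H_2(F_P)$ is $c\,t^{(\alpha+e)/N}$, for a linear functional $c$. One has $c\neq0$ if $1\leq e<m\alpha$ and either $x^iy^j=1$, or $P$ is a cusp and $x^iy^j=x$.
\end{lemma}

\begin{proof}
The exponent is given by weighted homogeneity. In the listed cases $x^iy^jdx\,dy/dh$ has a non-zero period on $\{h=1\}$. Up to a non-zero factor, the value of $c$ on the corresponding cycle over the arc is
$$
\int_0^{2\pi}(1-e^{i\vartheta})^{\alpha-1}e^{i\beta\vartheta}\,d\vartheta=\frac{2\pi e^{i\pi\beta}\,\Gamma(\alpha)}{\Gamma(\alpha+\beta)\,\Gamma(1-\beta)},\qquad \beta=\frac{e-m\alpha}{N},
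$$
where $z^N=e^{i\vartheta}$. This is not zero, because $\beta<0$ and $\alpha+\beta=(\alpha+e)/N>0$.
\end{proof}

Now consider the ring $\widetilde R_P=\Z[T]/(\Delta_P(T^N))$, and write $\rho=T^N$ and $Y=T^m$. The subring $Z_P=\Z[\rho]$ is $\Z$ for a node and the ring of Eisenstein integers for a cusp. Since $T=\rho Y^{-1}$, one has $\widetilde R_P=Z_P[Y]/(Y^N-\rho^m)$. Define
$$
R_P=\begin{cases}\widetilde R_P & \text{if }\rho^m\neq1,\\ Z_P[Y]/(1+Y+\cdots+Y^{N-1}) & \text{if }\rho^m=1.\end{cases}
$$
Let $M$ and $M_P$ be the images of $\Lambda$ and $H_2(F_P,\Z)$ under the projection onto $\Ll$.

\begin{lemma}\label{local_lattice}
The module $M_P$ is free of rank one over $R_P$. The space $\Ll$ is the orthogonal direct sum of the $M_P\otimes\Q$, and $(Y-1)M\subset\bigoplus_PM_P$.
\end{lemma}

\begin{proof}
Up to homotopy, $F_P$ is obtained from $F_P^\circ$ by coning off $N$ fibers. The map~\eqref{localT} permutes them cyclically, and its $N$-th power acts on each one as the monodromy of $h$. Thus $H_2(F_P,F_P^\circ)\cong\widetilde R_P$. By the Wang sequence, the image of the boundary map to $H_1(F_P^\circ)$ is $Z_P/(\rho^m-1)$. As $Y$ acts trivially on the homology of $F_P^\circ$, this map factors through $\widetilde R_P/(Y-1)\cong Z_P/(\rho^m-1)$. Its kernel is therefore $(Y-1)\widetilde R_P\cong R_P$. The image of $H_2(F_P^\circ)$ in $\Ll$ is zero, so $M_P$ is a quotient of $R_P$.

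Since $Y$ is the identity on $\Fo$, one has
\begin{equation}\label{variation}
(Y-1)\gamma=\sum_P\var_P(\gamma),\qquad \var_P(\gamma)\in H_2(F_P),
\end{equation}
where $\var_P$ commutes with $T$ and factors through $H_2(F_P,F_P^\circ)$. This gives the inclusion, and it shows that the $M_P$ span $\Ll$. By~\eqref{charpoly}, $\dim\Ll$ is the sum of the ranks of the $R_P$. Hence $M_P\cong R_P$ and the sum is direct. It is orthogonal for the intersection form because the $F_P$ are disjoint.
\end{proof}

We turn to the invariant cycles. Away from $\Sing(\bC)$, the link $\partial F$ is a circle bundle over $\bC$. For a $1$-cycle $c$ in the smooth part of $\bC$, let $\tub(c)\in H_2(\partial F)=\Lambda^T$ be its preimage. If $P$ is a node, let $\tau_P$ be the tube over a small loop around $P$ on one branch. This torus generates $H_2(F_P^\circ)$. With suitable orientations,
\begin{equation}\label{sphere}
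\tau_P=(1+T+\cdots+T^{N-1})\,\sigma_P .
\end{equation}

\begin{lemma}\label{invariant}
The following statements hold.
\begin{enumerate}
\item The $\tau_P$ form a basis of $W\cap\Lambda$, and $\tub$ identifies $\Lambda^T/(W\cap\Lambda)$ with $H_1(\tC,\Z)$. The form induced by $L$ is $m$ times the intersection form of $\tC$, up to a universal sign.
\item The set $\{\pm\tau_P\}$ is determined by $(\Lambda,L)$.
\item One has $\ord s_f(A)\geq1$ if and only if $A\in\fm^{m-3}$ and $A_{m-3}$ vanishes at the cusps. In this case the coefficient of $t$ in $s_f(A)(\tub c)$ is $\pm2\pi i\int_c\xi_A$, where $\xi_A$ is the Poincar\'e residue along $\bC$ defined by $A_{m-3}/f_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
The strict transform of $V(f)$ under $\pi$ is a resolution with exceptional curve $\bC$. Hence $H_2(\partial F)\cong H^1(\partial F)\cong H^1(\bC)$, and $\tub$ is the surjection $H_1(\bC\setminus\Sing\bC)\cong H^1(\bC,\Sing\bC)\to H^1(\bC)$. To compute $L(\tub c,\tub c')$ one may deform $f$ to $f_m$ near these cycles. Then $\tub c$ bounds the preimage, under the Hopf map, of a $2$-chain in $\P^2$ with boundary $c$. The push-off of $\tub c'$ covers $m$ times the boundary of a thin tube around $c'$, which meets that chain once for each point of $c\cap c'$. So $L(\tub c,\tub c')=\pm m\,(c\cdot c')$. The radical of $L$ on $\Lambda^T_\Q$ is $\ker(T-1)\cap{\rm im}(T-1)=W$, and (1) follows.

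The $T$-invariant part of $H_2(F_P,\Q)$ is $\Q\tau_P$ for a node and zero for a cusp. For $\gamma\in\Lambda_1$, Equation~\eqref{variation} thus reads $m(T-1)\gamma=\sum\ell_P(\gamma)\tau_P$. The functional $\ell_P$ factors through the eigenvalue $1$ part of $H_2(F_P,F_P^\circ;\Q)$, which is a line. So does the non-zero functional $L(\cdot,\tau_P)$, because $\tau_P$ bounds a chain lying over a small ball around $P$. Hence $\ell_P$ is a multiple of $L(\cdot,\tau_P)$. This says that the $\tau_P$ are orthogonal for the definite form in (B2). An orthogonal basis of a definite lattice is unique up to order and signs, which proves (2).

The first claim in (3) is a case of~\eqref{order}. Near a smooth point of $\bC$, in an affine chart $(X_1,X_2)$ of $E_0$, the leading term of $A\w/df$ is $\pm\frac{dz}{z}\wedge\frac{A_{m-3}\,dX_1dX_2}{df_m}$. This gives the second claim.
\end{proof}

Recall that the $\xi_A$ in (3) are exactly the differentials on $\tC$ whose only poles are simple poles over the nodes, with opposite residues at the two points $P_+,P_-$ over each node $P$.

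\section{Reconstruction of the Tangent Cone}\label{sec_cone}

Let $f'$ be a second germ of the same kind and the same multiplicity. Its invariants are marked with a prime. Adapted coordinates identify all the modules $M_P$, $M_{P'}$ of a given type with each other.

\begin{lemma}[Step 1]\label{step1}
Let $\Phi:(\Lambda,L)\to(\Lambda',L')$ be any isometry. There is a bijection $P\mapsto P'$ from $\Sing(\bC)$ to $\Sing(\bC')$, preserving types, such that $\Phi$ maps $M_P$ onto $M_{P'}$ as $\pm T^{j}$, for some $j$ and some sign depending on $P$. The adapted coordinates at $P'$ can be chosen so that this map is the identity.
\end{lemma}

\begin{proof}
Nodes and cusps give different eigenvalues, so we work with one type and drop the index in $R$ and $Z$. Take generators $e_P$, $e_Q$ that agree under the identifications, and write $\Phi e_P=\sum_QU_Q\,e_Q$ with $U_Q\in R\otimes\Q$. The intersection form is $T$-invariant, non-degenerate, and the same on each summand. Together with Lemma~\ref{local_lattice}, this gives
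\begin{equation}\label{unitary}
\sum_QU_Q\overline{U}_Q=1,\qquad (Y-1)\,U_Q\in R,
\end{equation}
where the bar is the involution $T\mapsto T^{-1}$. Expand an entry as $U=\sum_{i=0}^{N-1}U_iY^i$, with $U_i\in Z\otimes\Q\subset\C$. If $\rho^m=1$, choose the expression with $\sum U_i=0$. Put $\|U\|^2=\sum|U_i|^2$.

\begin{itemize}
\item \underline{$\rho^m\neq1$}\,:
\end{itemize}

The constant term of~\eqref{unitary} is $\sum_Q\|U_Q\|^2=1$. The second condition says that the $U_i$ are congruent modulo $Z$ and lie in $(\rho^m-1)^{-1}Z$. If they are not in $Z$, then all of them have modulus at least $1/2$, and $\|U\|^2\geq N/4>1$. So all the coefficients are in $Z$. Exactly one of them is non-zero, and it is a unit.

\begin{itemize}
\item \underline{$\rho^m=1$}\,:
\end{itemize}

Now the identity is represented by $1-\frac1N\sum Y^i$, so $\sum_Q\|U_Q\|^2=1-\frac1N$. The differences $U_{i-1}-U_i$, $i\in\Z/N$, are congruent modulo $Z$ to a single element $\eta$. Suppose $\eta\notin Z$. Choose a coordinate $\ell$, in the basis $\{1\}$ or $\{1,\rho\}$ of $Z$, with $\ell(\eta)\notin\Z$. Note that $\ell(v)^2\leq\frac43|v|^2$. Let $q\geq2$ be the order of $\ell(\eta)$ in $\Q/\Z$; it divides $N$. Any $q$ consecutive numbers $\ell(U_i)$ are distinct elements of a coset of $\frac1q\Z$. Their mean square is therefore at least $\frac{q^2-1}{12q^2}\geq\frac1{16}$. It follows that
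$$
\|U\|^2\geq\frac{3N}{64}>1-\frac1N,
$$
since $N\geq21$. This is impossible, so all differences $U_i-U_j$ lie in $Z$. For $U\neq0$ we get $\|U\|^2=\frac1N\sum_{i<j}|U_i-U_j|^2\geq1-\frac1N$. Equality holds only if all the $U_i$ but one coincide and the remaining one differs from them by a unit.

\medskip

In both cases a single $U_Q$ is non-zero, and it is a unit of $Z$ times a power of $Y$, that is, $\pm T^j$. Finally, $T$ and $-1$ are induced by symmetries of $z^m(h+z)$, namely~\eqref{localT} and $x\leftrightarrow y$ (node) or $y\mapsto-y$ (cusp). They can be absorbed in the coordinates at $P'$.
\end{proof}

From now on $\Phi$ is an isomorphism of Brieskorn lattices. Coordinates are chosen as in Lemma~\ref{step1}, with data $(p,\kappa)$ at $P$ and $(p',\kappa')$ at $P'$.

\begin{lemma}[Step 2]\label{step2}
Let $a\leq1$, or let $\bC$ be nodal and $a\leq m-4$. If $A\in\fm^a$ corresponds to $A'$, then $A'\in\fm^a$, and $A_a\mapsto A'_a$ is a well-defined automorphism $\varphi_a$ of $S_a$. For every singular point,
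\begin{equation}\label{evaluation}
\kappa'\,(\varphi_aA)(p')=\kappa\,A(p),\qquad A\in S_a.
\end{equation}
In particular, there is a linear automorphism of $\C^3$ sending every $p'$ to $p$.
\end{lemma}

\begin{proof}
By~\eqref{order}, in this range $\ord s_f(A)\geq\frac{a+3}{m}$ if and only if $A\in\fm^a$, and the inequality is strict if and only if $A\in\fm^{a+1}$. This defines $\varphi_a$. By~\eqref{pullback} and Lemma~\ref{periods}, the coefficient of $t^{(\alpha_P+a+3)/N}$ in $s_f(A)$ on $H_2(F_P)$ is $\kappa A_a(p)\,c_a$, where $c_a\neq0$ only depends on $a$ and on the type of $P$. The corresponding eigenvalue is not an $m$-th root of unity. Indeed, for a node $N\nmid a+4$, and for a cusp one would need $6\mid m$ and $N\in\{23,29\}$. So $c_a$ is a functional on $M_P$, and~\eqref{evaluation} follows. The cases $a=0,1$ give $(\varphi_1A)(p')=\varphi_0\,A(p)$ for all linear forms $A$, which is the last claim.
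\end{proof}

\begin{theo}\label{thm_cone}
The curves $\bC$ and $\bC'$ are projectively equivalent.
\end{theo}

\begin{proof}
By Lemma~\ref{step2} we can assume that both curves have the same singular points. If $4\delta>m^2$, then $\bC=\bC'$ by B\'ezout's Theorem.

Otherwise $\delta\leq m^2/4<\dim S_{m-4}$, and there is an adjoint curve of degree $m-4$. Multiplying it by linear forms one sees that the canonical map of $\tC$ is birational. Thus $\tC$ is non-hyperelliptic of genus at least three, and so is $\tC'$.

By Lemma~\ref{invariant}, $\Phi$ matches the periods of the differentials $\xi_A$ with those of the $\xi_{A'}$. The holomorphic ones are those that vanish on $W$. So $\Phi$ induces an isomorphism of polarized Jacobians. By the classical Torelli theorem it equals $\pm\psi_*$, for an isomorphism $\psi:\tC\to\tC'$.

Let $P$ be a node. By Lemma~\ref{invariant}(2), $\Phi\tau_P=\pm\tau_Q$ for a node $Q$ of $\bC'$. A differential $\xi$ with residues $\pm1$ at $P_\pm$ and no other pole then corresponds to one of the same kind for $Q$. The character $\exp\int\xi$ of $H_1(\tC,\Z)$ defines the flat line bundle $\O(P_+-P_-)$, up to a fixed sign. Hence
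\begin{equation}\label{extension}
\psi(P_+)-\psi(P_-)\sim\pm(Q_+-Q_-).
\end{equation}
As the curves are not hyperelliptic, $\psi\{P_+,P_-\}=\{Q_+,Q_-\}$.

Let $P$ be a cusp, and take $A\in\fm^{m-3}$ with $\xi_A$ holomorphic. By Lemma~\ref{periods}, the coefficient of $t^{(m+7/6)/N}$ in $s_f(A)$ on $H_2(F_P)$ is $\frac{\partial b}{\partial x}(0)$ times a non-zero functional. The eigenvalue has order $6N$, so this is a functional on $M_P$. On the other hand, $\xi_A$ is a unit times $b(x,y,0)\,dx\,dy/dh$. With $(x,y)=(-\tau^2,\tau^3)$ one finds that $\frac{\partial b}{\partial x}(0)=0$ if and only if $\xi_A$ vanishes at the point over $P$. Since the canonical map is injective, $\psi$ sends this point to the point over $P'$.

Therefore $\psi$ descends to an isomorphism $\bC\to\bC'$. On an integral plane curve of degree $m\geq4$, the only line bundle of degree $m$ with three independent sections is $\O(1)$, see \cite[Theorem~2.1]{Ha}. So the isomorphism is projective.
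\end{proof}

\section{Normalization of the Isomorphism}\label{sec_norm}

In this section and the next one, $\bC$ is nodal and $g\leq m/2$. Then
\begin{equation}\label{many}
\delta\geq\tfrac12(m^2-4m+2)>\max\{m^2/4,\ 6m\}.
\end{equation}
Also, \emph{no non-zero form of degree at most $m-4$ vanishes at all the nodes}, since it would give a section of a line bundle of degree $2g-2-m<0$ on $\tC$.

The eigenvalues of $T$ on the homology of $F_P$ and $F_P^\circ$ are $N$-th roots of unity. By the Mayer--Vietoris sequence, $\Lg$ is the part of $H_2(\Fo,\Q)$ with eigenvalues different from $1$. So it only depends on $f_m$, and $T$ is semisimple on it. The cycles of $\Lg$ are perturbations of cycles in $\{f_m=t\}$. If $A\in\fm^a$, the expansion $s_f(A)$ on $\Lg$ therefore starts with $[A_a]\,t^{(a+3)/m}$, where $[A_a]$ is the class of $A_a\w/df_m$. By~\eqref{order} and (B2), the spaces $[S_a]\cong S_a$, $0\leq a\leq m-4$, add up to $H^{2,0}$.

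Combining this with Lemma~\ref{periods} and~\eqref{order_nodal}, one obtains the following table.
\begin{equation}\label{table}
\begin{array}{|c|c|c|}
\hline
\text{summand} & \text{exponents} & \text{lower bound for the order of } s_f(A)\\
\hline
\Lg & \frac1m\Z\setminus\Z & w_0(A)\\
\Ll & \frac1N\Z\setminus\Z & \min_Pw_P(A)\\
\Lambda_1 & \Z_{>0} & \min_P\{w_0(A),w_P(A)\}\\
\hline
\end{array}
\end{equation}

Consider the ideals
$$
\fa_d=\{G\in\fm^d\mid G_d\text{ vanishes at the nodes}\}.
$$
They satisfy $\fm^{d+1}\subset\fa_d$ and $\fm\,\fa_d\subset\fa_{d+1}$. Since $v_P\geq d+\frac12$ on $\fa_d$, the table shows:
\begin{equation}\label{unipotent}
\text{on $\Lambda_1$, \ $s_f(G)$ has order $\geq2$ if $G\in\fa_{2m-3}$, and $\geq3$ if $G\in\fa_{2m-2}$.}
\end{equation}

\begin{lemma}[Step 3]\label{step3}
After a linear change of coordinates in $f'$, and possibly a change of sign of $\Phi$, one has $f'-f\in\fa_{m+1}$, $P'=P$ for all nodes, and $\varphi_a=\id$ for $a\leq m-4$.
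\end{lemma}

\begin{proof}
By Lemma~\ref{step2}, \eqref{many}, and B\'ezout's Theorem, we can arrange that $f'_m=f_m$ and $p'=\eta p$, with the same $\eta\in\C^*$ for all nodes. Then $\kappa'=\pm\eta^{3-m}\kappa$ by Lemma~\ref{step0}. Forms of degree at most $m-4$ are determined by their values at the nodes. So, after changing the sign of $\Phi$ if necessary, \eqref{evaluation} gives $\varphi_a=\eta^{m-3-a}\id$.

We claim that $\eta^m=1$. The map $\Phi$ restricts to an isometry of $\Lg$. It preserves the lattice $\Lg\cap\Lambda$, because the SIS with a given $f_m$ form a connected family along which this lattice is constant. Let $\zeta=e^{2\pi i/m}$, and let $H_k$ be the space of functionals on $\Lg$ with eigenvalue $\zeta^{-k}$. For $1\leq k\leq m-3$, $\Phi^*$ acts as $\eta^{-k}$ on $[S_{m-3-k}]\subset H_k$. By (B2), $|\eta|=1$. According to~\eqref{charpoly}, the codimension of $[S_{m-4}]$ in $H_1$ is
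$$
(m^2-3m+3-\delta)-\binom{m-2}{2}=m-1+g<\frac{3m}{2}.
$$
Hence the multiplicity of $\eta^{-1}$ on $H_1$ is more than $\frac12\dim H_1$. This eigenvalue is then fixed by every automorphism of $\C$ that fixes $\zeta$. So $\eta$ is an integer of $\Q(\zeta)$ of modulus one, and $\eta=\pm\zeta^j$. This proves the claim for even $m$.

For odd $m$ take $k=(m-1)/2$, which is prime to $m$. By Galois conjugation, $\Phi^*$ has an eigenspace of codimension less than $3m/2$ in $H_k$. The space $H_k$ contains $[S_{m-3-k}]$ and the complex conjugate of $[S_{k-3}]$, on which $\Phi^*$ acts as $\eta^{-k}$ and $\eta^{m-k}$ respectively. Both have dimension at least $(m-3)(m-5)/8>3m/2$, so both meet that eigenspace. Thus $\eta^m=1$.

Replacing $f'(x)$ by $f'(\eta x)$ preserves $f_m$ and makes $\eta=1$. Then $f'_{m+1}(p)=1=f_{m+1}(p)$ at every node, and the statement follows.
\end{proof}

The Milnor lattices of the germs in the affine space $f+\fa_{m+1}$ are canonically identified by parallel transport. In this way $\Phi$ becomes an automorphism $\Theta$ of $(\Lambda,L)$.

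\begin{lemma}[Step 4]\label{step4}
The automorphism $\Theta$ has finite order. It is the identity on $\Ll$ and on $\Lambda_1$, and it fixes the classes $[A]$ for $A\in S_a$, $a\leq m-4$.
\end{lemma}

\begin{proof}
The last claim holds because $\varphi_a=\id$. Then $\Theta$ preserves a lattice in $\Lg$, it is trivial on $H^{2,0}\oplus H^{0,2}$, and it preserves a definite form on $H^{1,1}$. So it has finite order on $\Lg$.

The coordinates of Lemma~\ref{step0} vary continuously from $f$ to $f'$, with $p$ and $\kappa$ fixed. By Lemma~\ref{step1}, $\Theta$ acts on $M_P$ as $\pm T^j$. Since $\varphi_0$ and $\varphi_1$ are the identity, it fixes the functionals $c_0,c_1$ in the proof of Lemma~\ref{step2}. Their eigenvalues are $e^{8\pi i/N}$ and $e^{10\pi i/N}$. Hence $N\mid j$, the sign is positive, and $\Theta=\id$ on $\Ll$.

It follows that $\Theta\sigma_P-\sigma_P$ has no component in $\Ll$. It is killed by $T^N-1$, so it lies in $\Lambda^T$. By~\eqref{sphere}, $\Theta\tau_P\equiv\tau_P$ modulo $N\Lambda^T$, and Lemma~\ref{invariant} gives $\Theta\tau_P=\tau_P$. As in the proof of~\eqref{extension}, $\Theta$ then induces an automorphism $\theta$ of the polarized Jacobian of $\tC$ which fixes all the classes $P_+-P_-$.

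Suppose $\theta\neq\id$. If $g=1$, then $\theta$ fixes at most three non-zero points, so one of three translations sends $P_+$ to $P_-$. If $g\geq2$, then $\theta=\pm\psi_*$, where the sign can be taken positive if there is a hyperelliptic involution $\iota$. The relation $\psi P_+-\psi P_-\sim\pm(P_+-P_-)$ forces $\psi P_+=P_+$ with $\psi\neq\id$, or $\psi P_+=P_-$, or $\iota\psi P_+=P_-$. In all cases there is a list of at most three non-trivial automorphisms such that every $P_+$ is sent by one of them to a point with the same image in $\P^2$. Two different maps $\tC\to\P^2$ of degree $m$ agree at no more than $2m$ points. So $\delta\leq6m$, against~\eqref{many}.

Thus $(\Theta-1)\Lambda^T\subset W$. Let $\xi$ be one of the differentials $\xi_A$, with period $1$ on $\tau_P$ and $0$ on the other $\tau_Q$. Then $\Theta^*\xi-\xi$ is holomorphic with integral periods, and hence zero. This holds for every $P$, so $\Theta=\id$ on $\Lambda^T$.

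Finally, let $\gamma\in\Lambda_1$. The vector $\Theta\gamma-\gamma$ is $L$-orthogonal to $\Lambda^T$, so it lies in $W$. Let $A\in S_{m-3}$ correspond to $A'$. As $\Theta=\id$ on $\Lambda^T$, Lemma~\ref{invariant}(3) gives $A'\equiv A$ modulo $\fm^{m-2}$. By~\eqref{table}, (B4), and~\eqref{unipotent}, the terms of exponent $1$ in $s_{f'}(A')$ and $s_f(A)$ coincide. Therefore the term of exponent $1$ in $s_f(A)$ vanishes on $\Theta\gamma-\gamma$. The residues of the $\xi_A$ separate the elements of $W$, so $\Theta\gamma=\gamma$.
\end{proof}

Note that $\Theta$ has not been shown to be trivial on the $(1,1)$-part of $\Lg$. This will not be needed.

\section{Reconstruction of the Higher Order Terms}\label{sec_higher}

We first show that, in the Jacobian algebra, the filtration by the ideals $\fa_d$ is dual to the $\fm$-adic one. By convention, $\fm^b=\O$ for $b\leq0$.

\begin{lemma}\label{algebra}
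Let $d\geq m+1$ and $b=3m-6-d$.
\begin{enumerate}
\item $\fa_d\cap J(f)=\fm^{d-m+1}J(f)$, and $\fa_{3m-5}\subset J(f)$.
\item If $G\in\fa_d$ and $G\,\fm^b\subset J(f)$, then $G\in\fa_{d+1}+\fm^{d-m+1}J(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J\subset S$ be the Jacobian ideal of $f_m$ and $I$ its saturation, the ideal of the nodes. A syzygy is a homogeneous vector field $\xi$ with $\xi(f_m)=0$; its degree is that of its coefficients. Three results are needed.
\begin{itemize}
\item $\dim(I/J)_d=\dim(I/J)_b$, see~\cite{Se}.
\item The syzygies of degree $r$, modulo the Koszul ones, form a space of dimension $\delta-\dim(S/I)_{2m-5-r}$, see~\cite{Di}.
\item A syzygy that vanishes at all the nodes is a Koszul syzygy, see~\cite{CS}.
\end{itemize}
Differentiating $\xi(f_m)=0$ shows that $\xi(p)$ lies in the kernel of the Hessian, so it is a multiple of $p$. By Euler's formula, $\xi(p)=0$ if and only if $\xi(f_{m+1})(p)=0$. Consequently:
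\begin{equation}\label{koszul}
\text{a syzygy $\xi$ is Koszul if and only if $\xi(f_{m+1})\in I$.}
\end{equation}

Clearly $\fm^{d-m+1}J(f)\subset\fa_d$. Let $\xi(f)\in\fa_d$, where the vector field $\xi$ has order $r<d-m+1$. The terms of degrees $r+m-1$ and $r+m$ show that $\xi_r$ is a syzygy with $\xi_r(f_{m+1})\in I$. By~\eqref{koszul}, one can raise the order of $\xi$ by subtracting a Koszul relation of $f$. This proves the equality in (1).

Let $\bar\fa_d$ be the image of $\fa_d$ in $\O/J(f)$. By that equality, $\bar\fa_d/\bar\fa_{d+1}$ is the cokernel of
$$
S_{d-m+1}^{\,3}\longrightarrow\fa_d/\fa_{d+1},\qquad\xi\mapsto\xi(f).
$$
The target is an extension of $I_d$ by $(S/I)_{d+1}\cong\C^\delta$. The image in $I_d$ is $J_d$, and by~\eqref{koszul} the syzygies modulo the Koszul ones inject into $\C^\delta$. Hence
\begin{equation}\label{graded}
\dim\bar\fa_d/\bar\fa_{d+1}=\dim(I/J)_b+\dim(S/I)_b=\dim(S/J)_b.
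\end{equation}
This vanishes for $d\geq3m-5$, which completes (1). It also gives
$$
\dim\bar\fa_{d+1}=\sum_{i<b}\dim(S/J)_i\geq\dim\O/(\fm^b+J(f)).
$$
By residue duality, the last number is the dimension of the annihilator of $\fm^b$ in $\O/J(f)$. This annihilator contains $\bar\fa_{d+1}$, so they are equal. Now (2) follows from (1).
\end{proof}

\begin{remark}\label{rem_modality}
All the germs in $f+\fa_{m+1}$ have the same Milnor number. By~\eqref{graded}, the modality of $f$ is at least $\dim\bar\fa_{m+1}\geq\sum_{b\leq m-2}\dim S_b=\binom{m+1}{3}$.
\end{remark}

Let $\Theta$ act on expansions by composition with $\Theta^{-1}$, so that $H''(f')=\Theta H''(f)$. A coordinate change $\exp\xi$, with $\xi$ of order at least two, is joined to the identity by coordinate changes that preserve $f+\fa_{m+1}$. Applying it to a germ of this family does not modify its Brieskorn lattice as a space of expansions on $\Lambda$.

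\begin{prop}[Step $d$]\label{stepd}
Let $f^-,f^+\in f+\fa_{m+1}$ satisfy $H''(f^+)=\Theta H''(f^-)$ and $f^+-f^-\in\fa_d$, with $d\geq m+1$. There is a vector field $\xi$ of order at least $d-m+1$ such that
$$
f^+\circ\exp(-\xi/2)-f^-\circ\exp(\xi/2)\in\fa_{d+1}.
$$
\end{prop}

\begin{proof}
Write $f^\pm=f^0\pm G/2$. Let $s_r$ denote the expansions for $f^0+rG$, and put $s^\pm=s_{\pm1/2}$. Let $b=3m-6-d$, so that $b\leq2m-7$. The main point is to show that
\begin{equation}\label{goal}
\Res_{f^0}(G\cdot S_b)=0.
\end{equation}
Assume $b\geq0$. Every monomial of degree $b$ is a product $AB$ of monomials of degrees $a,a'\leq m-3$. Note that $a+d\geq2m-3$ and $a'+d\geq2m-3$. We compute $K(s^-(A),s^+(B))$ modulo $u^3$ in two ways.

\begin{itemize}
\item \underline{Along the segment}\,:
\end{itemize}

By (B3) and (B4),
$$
K\big(s^-(A),s^+(B)\big)\equiv\pm u^{-1}\int_{-1/2}^{1/2}K\big(s^-(A),s_r(GB)\big)\,dr\pmod{u^3}.
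$$
One has $\ord G\geq d\geq N$, $v_P(G)\geq d+\frac12$, and $d+a'=3m-6-a$. From~\eqref{table} and~\eqref{unipotent} one gets the following bounds for the orders.
$$
\renewcommand{\arraystretch}{1.35}
\begin{array}{|c|c|c|c|}
\hline
 & \Lg & \Ll & \Lambda_1\\
\hline
s_r(A) & \geq\frac{a+3}{m} & \geq\frac{a+4}{N} & \geq1\\
s_r(A)-s_0(A) & >\frac{a+3}{m} & >\frac{a+4}{N} & \geq1,\ \text{and}\geq2\text{ if }a=m-3\\
s_r(GB) & \geq3-\frac{a+3}{m} & \geq3-\frac{a+4}{N} & \geq2,\ \text{and}\geq3\text{ if }a<m-3\\
\partial_r^2\,s_r(GB) & >3-\frac{a+3}{m} & >3-\frac{a+4}{N} & \geq3\\
\hline
\end{array}
$$
The second row comes from $\partial_rs_r(A)=-u^{-1}s_r(GA)$, and the last one from $\partial_r^2s_r(GB)=u^{-2}s_r(G^3B)$. By the second and third rows, $s^-(A)$ can be replaced by $s_0(A)$ in the integrand modulo $u^4$. By the first and last rows, the integrand is then an affine function of $r$ modulo $u^4$. Its integral is its value at $r=0$, so
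\begin{equation}\label{first}
K\big(s^-(A),s^+(B)\big)\equiv\pm u^2\Res_{f^0}(GAB)\pmod{u^3}.
\end{equation}

\begin{itemize}
\item \underline{Through $\Theta$}\,:
\end{itemize}

Let $\Pi$ be the projection onto the image of $\Theta-1$ along its kernel. By Lemma~\ref{step4}, $\Pi$ only involves $\Lg$, and it kills the classes $[D]$ with $\deg D\leq m-4$. Write $s\approx s'$ if $s-s'$ has order greater than $1$ on $\Lg$. The exponents on $\Lg$ are not integers, so it is enough that this order be at least $1$.

Choose $\widetilde B$ with $s^+(B)=\Theta s^-(\widetilde B)$. Since $(a'+d+3)/m\geq2$, (B4) gives $s^+(B)\approx s^-(B)$. Thus
\begin{equation}\label{approx}
\Theta s^-(\widetilde B)\approx s^-(B),\qquad\text{and hence}\qquad(1-\Pi)\,s^-(\widetilde B-B)\approx0.
\end{equation}
If $\widetilde B-B$ had order at most $m-4$, the leading coefficient of its expansion would be non-zero, of exponent less than $1$, and fixed by $1-\Pi$. So $\widetilde B-B\in\fm^{m-3}$, and $s^-(\widetilde B)\approx s^-(B)$. Now~\eqref{approx} says that $(\Theta-1)s^-(B)\approx0$. Therefore $\Pi s^-(B)$ and $\Pi s^-(\widetilde B)$ have order greater than $1$. The same argument applies to $\Pi s^-(A)$. As $K$ is $\Theta$-invariant,
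$$
K\big(s^-(A),s^+(B)\big)=K\big(s^-(A),s^-(\widetilde B)\big)+K\big(\Pi s^-(A),(\Theta-1)\Pi s^-(\widetilde B)\big).
$$
Both terms are divisible by $u^3$, according to (B3). Comparing with~\eqref{first} proves~\eqref{goal}.

\medskip

By Lemma~\ref{algebra}(1), $G\,\fm^{b+1}\subset J(f^0)$. With~\eqref{goal} and residue duality, this gives $G\,\fm^b\subset J(f^0)$; the latter also holds if $b<0$. By Lemma~\ref{algebra}(2), there is $\xi$ of order at least $d-m+1$ with $G-\xi(f^0)\in\fa_{d+1}$. Finally,
$$
f^+\circ\exp(-\xi/2)-f^-\circ\exp(\xi/2)=G-\xi(f^0)+\tfrac18\,\xi^2(G)-\tfrac1{24}\,\xi^3(f^0)+\cdots.
$$
The field $\xi$ raises orders by at least $d-m\geq1$. So all the terms after the first two lie in $\fm^{d+2}\subset\fa_{d+1}$.
\end{proof}

\begin{theo}\label{thm_function}
Let $f$ and $f'$ be SIS of multiplicity $m\geq20$ whose tangent cones are irreducible nodal curves of genus at most $m/2$. If their Brieskorn lattices are isomorphic, then $f$ and $f'$ are right equivalent.
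\end{theo}

\begin{proof}
Lemmas~\ref{step3} and~\ref{step4} provide the hypothesis of Proposition~\ref{stepd} for $d=m+1$. By induction, the two germs agree to an arbitrarily high order after coordinate changes. One concludes by finite determinacy.
\end{proof}

\begin{remark}\label{rem_limit}
The essential use of the bound on the genus is that evaluation at the nodes is injective on $S_{m-4}$. This is what forces $\Theta$ to be trivial on $H^{2,0}$. For higher genus, Theorem~\ref{thm_cone} still recovers $\bC$. To go further by this method one would have to control the automorphisms of the Hodge structure of the cyclic cover of $\P^2$ branched along $\bC$, and we do not know how to do this for every curve.
\end{remark}

\section{The $\mu$-Homotopy Class of a Nodal SIS}\label{sec_class}

To finish the proof of Theorem~\ref{main}, it remains to see that Theorem~\ref{thm_function} applies to every pair of germs in the class.

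\begin{prop}\label{prop_class}
Let $f$ be a SIS whose tangent cone is an irreducible curve of degree $m\geq20$ with $\delta$ nodes and no other singular point. Then every germ $f'$ in its $\mu$-homotopy class has the same properties.
\end{prop}

\begin{proof}
The two germs have the same multiplicity~\cite{BP}, the same spectrum~\cite{Va82}, and the same homological monodromy. By (B1), the ideal $\{A\mid\ord s_{f'}(A)\geq1\}$ is contained in $\fm^{m-3}$. It has the same codimension as the analogous ideal for $f$, which is $\fm^{m-3}$. Hence $w(A)\geq1$ with respect to $f'$, for every $A\in S_{m-3}$.

Let $\widehat V'$ be the strict transform of $V(f')$ under $\pi$. The divisor of $f'$ is $\widehat V'+mE_0$. The divisor of $A\w$ is $(m-1)E_0$ plus a member of a system without base points. So the inequalities $w(A)\geq1$ say that $\widehat V'+E_0$ is log canonical. By adjunction, the pair $(\P^2,\bC')$ is log canonical, that is, $\bC'$ is reduced and nodal.

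By the Morse lemma with a parameter, $f'\circ\pi=z^m(xy+z^{k_P})$ near each node, for some $k_P\geq1$. The contribution of a singular point to A'Campo's formula is local. Thus the computation of~\cite{MM} for Yomdin--L\^e singularities gives the characteristic polynomial
$$
\frac{(t^m-1)^{\chi(\P^2\setminus\bC')}}{t-1}\prod_P\big(t^{m+k_P}-1\big).
$$
The polynomials $t^j-1$ are multiplicatively independent. Comparing with~\eqref{charpoly}, there are $\delta$ nodes and $k_P=1$ for all of them, so $f'$ is a SIS. If $\bC'$ has $n$ components, then the rank of $\ker(T-1)$ is
$$
b_1(\bC')=(m-1)(m-2)-\delta+n-1.
$$
This number is the same as for $f$, and hence $n=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGV} V.~I. Arnold, S.~M. Gusein-Zade, and A.~N. Varchenko, \emph{Singularities of differentiable maps, Vol.~II}, Birkh\"auser, 1988.

\bibitem{Ar94} E.~Artal Bartolo, \emph{Forme de Jordan de la monodromie des singularit\'es superisol\'ees de surfaces}, Mem. Amer. Math. Soc. \textbf{109} (1994), no.~525.

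\bibitem{Ar25} E.~Artal Bartolo, \emph{Superisolated singularities and friends}, arXiv:2503.18176.

\bibitem{Ca} J.~A. Carlson, \emph{Extensions of mixed Hodge structures}, Journ\'ees de G\'eom\'etrie Alg\'ebrique d'Angers 1979, Sijthoff \& Noordhoff, 1980, 107--127.

\bibitem{CS} D.~Cox and H.~Schenck, \emph{Local complete intersections in $\P^2$ and Koszul syzygies}, Proc. Amer. Math. Soc. \textbf{131} (2003), 2007--2014.

\bibitem{Di} A.~Dimca, \emph{Syzygies of Jacobian ideals and defects of linear systems}, Bull. Math. Soc. Sci. Math. Roumanie \textbf{56} (2013), 191--203; arXiv:1210.1795.

\bibitem{BP} J.~Fern\'andez de Bobadilla and T.~Pe{\l}ka, \emph{Symplectic monodromy at radius zero and equimultiplicity of $\mu$-constant families}, Ann. of Math. \textbf{200} (2024), 153--299.

\bibitem{GH} F.~Gauss and C.~Hertling, \emph{$\mu$-constant monodromy groups and Torelli results for the quadrangle singularities and the bimodal series}, J. Singul. \textbf{18} (2018), 119--214; arXiv:1710.03507.

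\bibitem{Ha} R.~Hartshorne, \emph{Generalized divisors on Gorenstein curves and a theorem of Noether}, J. Math. Kyoto Univ. \textbf{26} (1986), 375--386.

\bibitem{He93} C.~Hertling, \emph{Analytische Invarianten bei den unimodularen und bimodularen Hyperfl\"achensingularit\"aten}, Bonner Math. Schriften \textbf{250}, 1993.

\bibitem{He98} C.~Hertling, \emph{Brieskorn lattices and Torelli type theorems for cubics in $\P^3$ and for Brieskorn--Pham singularities with coprime exponents}, Singularities, the Brieskorn anniversary volume, Progr. Math. \textbf{162}, Birkh\"auser, 1998, 167--194.

\bibitem{He02} C.~Hertling, \emph{Frobenius manifolds and moduli spaces for singularities}, Cambridge Tracts in Math. \textbf{151}, Cambridge University Press, 2002.

\bibitem{Ki} Y.~Kitaoka, \emph{Arithmetic of quadratic forms}, Cambridge Tracts in Math. \textbf{106}, Cambridge University Press, 1993.

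\bibitem{Lu} I.~Luengo, \emph{The $\mu$-constant stratum is not smooth}, Invent. Math. \textbf{90} (1987), 139--152.

\bibitem{MM} J.~Mart\'{\i}n-Morales, \emph{Embedded $\mathbf{Q}$-resolutions for Yomdin-L\^e surface singularities}, arXiv:1206.0454.

\bibitem{Sa} M.~Saito, \emph{Period mapping via Brieskorn modules}, Bull. Soc. Math. France \textbf{119} (1991), 141--171.

\bibitem{Se} E.~Sernesi, \emph{The local cohomology of the Jacobian ring}, Doc. Math. \textbf{19} (2014), 541--565.

\bibitem{Si} D.~Siersma, \emph{The monodromy of a series of hypersurface singularities}, Comment. Math. Helv. \textbf{65} (1990), 181--197.

\bibitem{Va81} A.~N. Varchenko, \emph{Asymptotic Hodge structure in the vanishing cohomology}, Math. USSR-Izv. \textbf{18} (1982), 469--512.

\bibitem{Va82} A.~N. Varchenko, \emph{The complex exponent of a singularity does not change along strata $\mu={\rm const}$}, Funct. Anal. Appl. \textbf{16} (1982), 1--9.

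\end{thebibliography}

\end{document}
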